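# Rational plane curves with prescribed tangency to a smooth cubic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider complex rational plane curves of degree $d$ with arbitrary prescribed contact orders along a smooth cubic, at moving points and at generic fixed points. We show that they form an irreducible family as soon as six of the intersection points are moving and transversal. With nine such points, the monodromy group of the nodes is the full symmetric group. In that case the corresponding Severi variety of any genus has exactly one component whose closure contains this family of rational curves. Both bounds are independent of the degree and of the other contact orders. Without transversal points the number of components is unbounded.

**Contents.** 1. Introduction. 2. Families of curves tangent to a cubic. 3. Degeneration. 4. Deformation. 5. Irreducibility and monodromy.

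## 1. Introduction

Harris [H] proved that irreducible plane curves of given degree and genus form an irreducible family. To compute its degree, Caporaso and Harris [CH] introduced Severi varieties with tangency conditions along a line, and Zahariuc [Z] showed that these are irreducible too. In genus zero, irreducibility is also known for del Pezzo surfaces without tangency conditions (Testa [T], with one exception), and for tangency conditions along the boundary of a toric variety [R] or of certain wonderful compactifications [CZ].

A smooth plane cubic $E$ is the log Calabi–Yau case of the same question. The dimensions and generic members of the Severi varieties of $(\mathbb P^2,E)$ are discussed in [D], and the rational curves were counted by Cadman and Chen [CC]. To our knowledge, their irreducibility for arbitrary contact orders has remained open. The difficulty is that a family of rational curves with $s$ moving contact points has dimension $s-1$, whatever the degree. When $s$ is small compared with $d$, there are too few parameters to break a curve into components of small degree.

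In this paper we prove irreducibility in genus zero for all degrees and all tangency conditions that leave at least six moving transversal points (Theorem 5.1). With nine such points we determine the monodromy of the nodes (Theorem 5.3), which singles out one component in every genus (Corollary 5.4).

We obtain degenerations by specializing points on $E$ and control them by a dimension count, as in [CH, V, G]. We also use Mori's bend-and-break, and the breaking and regrouping of components as in [T]. The new ingredient is a way to use the same few parameters repeatedly:

- a curve is split into an unknown part $P$ and a standard part $Q$;
- when $P$ carries five moving points, it splits off a line, which is then absorbed by $Q$;
- the three moving points of that line are returned to $P$, by colliding them with tangency points and releasing them on the other side.

Each round lowers the degree of $P$ by one, and in the end $P$ is a line.

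We do not claim that six and nine are optimal. We leave open the case of fewer than six transversal points, and the question of whether other components exist in positive genus.

## 2. Families of curves tangent to a cubic

### 2.1. General setting

Let $E\subset\mathbb P^2$ be a smooth complex cubic. We take a flex as the origin, so that any divisor cut on $E$ by a plane curve sums to zero.

Let $A=\sum_{j=1}^r a_jq_j$, with distinct $q_j\in E$ and $a_j\ge1$; we allow $A=0$. Let $b=(b_1,\dots,b_s)$ be positive integers with $\deg A+\sum b_i=3d$. A *map of type* $(d,A,b)$ is a degree $d$ map $f:C\to\mathbb P^2$ from a connected nodal curve with distinct smooth marked points $o_j,u_i$, such that
$$f^*E=\sum a_jo_j+\sum b_iu_i,\qquad f(o_j)=q_j .$$
We call the $o_j$ *fixed points*, the $u_i$ *moving points*, and $a_j,b_i$ their *orders*. Let $V_g(d,A,b)\subset|\mathcal O_{\mathbb P^2}(d)|$ be the variety of integral curves of geometric genus $g$ whose normalization has this type.

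We recall the deformation theory of such maps (see [CH, Section 2] and [D]). Let $D$ be the reduced sum of the marked points. The 2-form on $\mathbb P^2$ with a simple pole along $E$ is locally $dx\wedge dy/y$, where $E=\{y=0\}$. Contraction with it defines a map
$$N_f:=f^*T_{\mathbb P^2}(-\log E)/T_C(-D)\longrightarrow\omega_C(D)$$
for smooth $C$. This map identifies $N_f/\text{torsion}$ with $\omega_C(D-R)$, where $R$ is the ramification divisor of $f$ off $E$. The residue at a marked point is, up to sign, its order times its velocity along $E$. Two facts follow.

**(D1)** At a generic point of a family of birational maps from smooth curves, the tangent space of the family injects into $H^0(\omega_C(\sum u_i-R))$.

**(D2)** Let $C$ be nodal of arithmetic genus $g$, let $f$ be unramified off $E$, and let $s\ge1$. The deformations of $f$ of the same type are governed by $\omega_C(\sum u_i)$, which has no $H^1$. So they form a smooth germ of dimension $g+s-1$. A node is smoothed in this germ if each connected component of its complement contains a moving point.

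### 2.2. Dimension count and generic elements

Fix a finite set $\Omega\subset E$ of independent generic points over a countable field of definition of $E$. In particular, they are $\mathbb Z$-linearly independent. Statements proved for divisors $A$ supported on $\Omega$ then hold for $(q_j)$ in a dense Zariski open set, by constructibility.

**Proposition 2.1.** *Consider birational maps $\mathbb P^1\to\mathbb P^2$ of type $(d,A,b)$, and let $M$ be a component of their moduli space.*

1. *For any $A$, only finitely many maps have given images of all marked points. If $s\ge1$, then $\dim M=s-1$.*
2. *If $s\ge2$, a generic member of $M$ is unramified off $E$ and at the fixed points. It avoids any given finite set disjoint from $\operatorname{supp}A$, and off $E$ it is transversal to any given curve.*
3. *If $s\ge3$, any two branches of a generic member through a point off $E$ are transversal. If $s\ge4$, it has only nodes off $E$.*
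4. *If $s=1$ and $A\ne0$ is supported on $\Omega$, the member of $M$ is unramified off $E$. The last sentence of (2) holds for sets and curves over whose field of definition $\operatorname{supp}A$ is generic.*

**Proof.** Finiteness follows from (D1) and $H^0(\omega_{\mathbb P^1})=0$. Also $\dim M\le s-1$ by (D1). Conversely, $M$ is locally cut out by $3d+r$ equations in a space of dimension $3d-1+r+s$. This proves (1).

For $s\ge2$ it follows that $R=0$, and that the tangent space is the whole of $H^0(\omega(\sum u_i))=H^0(\mathcal O(s-2))$. This bundle is globally generated, which gives the avoidance and transversality in (2).

Suppose a generic member were ramified at $o_j$. Then $x$ and its variation $\delta x$ would both vanish there to order at least two. Every form $\delta x\,dy/y-(\delta y/y)\,dx$ would vanish at $o_j$, contrary to global generation.

A persistent tangency of two branches imposes a linear relation on the values of all sections at two points. A persistent triple point does so at three points. This gives (3).

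For (4), regard one fixed point as moving and apply (2). ∎

### 2.3. Statement of the problem

**Problem.** *For generic $q_j$, decide whether $V_g(d,A,b)$ is irreducible.*

In contrast with the case of a line, some hypothesis is necessary.

**Example 2.2.** Let $A=0$, $b=(3,\dots,3)$ and $d\ge3$. Let $S\to\mathbb P^2$ be the cyclic triple cover branched along $E$, a smooth cubic surface. Each ample class of degree $d$ on $S$ contains a $(d-1)$-dimensional family of integral rational curves [T].

A generic member meets the ramification curve transversally at $d$ points. It is not invariant under the covering group, since an automorphism of $\mathbb P^1$ of order three has only two fixed points. So it maps birationally to a member of $V_0(d,0,b)$.

By Proposition 2.1(1), these images are dense in a component, and this component determines the class up to $\mathbb Z/3$. As $S$ has Picard rank seven, there are at least $cd^6$ components for large $d$, with $c>0$.

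## 3. Degeneration

In Sections 3 and 4, all divisors $A$ are supported on $\Omega$, and all moving points have order one. The moving points are unordered; we number them when convenient.

A *system* $V$ of type $(d,A,k)$, where $k=3d-\deg A\ge1$, is a component of the space of birational maps $\mathbb P^1\to\mathbb P^2$ of type $(d,A,(1^k))$. It has dimension $k-1$. We write $d_V,A_V,k_V$ for its data, and $\overline V$ for its closure in the space of marked stable maps. The system of lines, of type $(1,0,3)$, is denoted by $L$. If $k\ge2$, a generic member of $V$ is nonsingular along $E$, by Proposition 2.1.

### 3.1. Limit maps

Let $f:C\to\mathbb P^2$ belong to $\overline V$. We call its non-contracted components *pieces*, and the connected components of $f^{-1}(E)$ *clusters*. No piece maps onto $E$, so a cluster is a point or a tree of contracted components. Conservation of intersection numbers gives the following condition (cf. [G]).

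**(B)** At each cluster, the multiplicities of $f^*E$ on the adjacent pieces add up to the total order of the marked points in the cluster.

A node cuts $C$ into two parts. Its *weight* is $|3\deg f|_{C'}-m'|$, where $C'$ is either part and $m'$ is the total order of the marked points on $C'$. The weight does not change in deformations that preserve the node. By (B), a node off $E$ has weight zero, while a node joining a piece to a cluster has positive weight.

Call $f$ *good* if the cycle $f_*C$ is reduced, every piece carries a moving point, and at most two nodes have weight zero. This is an open condition. A good map has no contracted components off $E$, since a maximal tree of such components would be attached by at least three nodes of weight zero.

**Proposition 3.1.** *In $\overline V$, the good maps with $c$ contracted components and $i$ nodes off $E$ have codimension at least $c+i$.*

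**Proof.** Fix the combinatorial type. Let there be $m$ pieces, $\gamma$ clusters and $r$ fixed points. Each piece imposes a linear equation in the group $E$ on the images of the clusters.

Pieces and clusters form a bipartite forest. Each piece meets at least two clusters, since one of them is a moving point of order one. So for any nonempty set of pieces, some cluster meets exactly one piece of the set. The $m$ equations are therefore linearly independent.

A nontrivial combination of the equations cannot involve only the $r$ clusters with fixed points, because $\Omega$ is independent. So the images of the clusters depend on at most $\gamma-r-m$ parameters.

By Proposition 2.1(1), these images determine the pieces up to finitely many choices. The pieces have distinct images, so the nodes off $E$ are also determined up to finitely many choices.

It remains to count the moduli of the contracted components. Suppose $\gamma'$ of the clusters are trees. The curve has $m+c-1$ nodes. Of these, $c-\gamma'$ join two contracted components and $m-1-i+\gamma'$ join a contracted component to a piece. The contracted components carry $k+r-(\gamma-\gamma')$ marked points. Their moduli therefore number
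$$2(c-\gamma')+(m-1-i+\gamma')+(k+r-\gamma+\gamma')-3c=k+r-\gamma+m-1-i-c .$$
Adding $\gamma-r-m$ gives $k-1-c-i$. ∎

The locus where a given node persists is locally defined by one equation. Hence we have:

**Corollary 3.2** (keeping a node). *Let $f\in\overline V$ be good, and choose one of its nodes. There is a divisor of $\overline V$ through $f$ along which this node persists. Its generic member has $c+i=1$.*

### 3.2. Specialization of a moving point

Let $Q$ be a system of type $(d,A,k)$ with $k\ge2$. A *pencil* in $Q$ is obtained by fixing generic images of $u_3,\dots,u_k$ and taking a component of the closure of the resulting curve. After a finite base change, it gives a smooth projective surface $Y$, fibred in semistable curves over a curve $B$, with disjoint marked sections and a surjective morphism $F:Y\to\mathbb P^2$. The sections $u_1,u_2$ map onto $E$.

Let $q\in\Omega$. A system $Q^-$ of type $(d,A+q,k-1)$ is a *specialization of $Q$ at $q$* if its generic member gives a point of $\overline Q$ as follows.

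- If $q\notin\operatorname{supp}A$, its marked point over $q$ is regarded as a moving point.
- If $q\in\operatorname{supp}A$, a contracted component is attached at that point. It carries the fixed point over $q$ and one moving point.

**Proposition 3.3.** *If $k_Q\ge2$, then $Q$ has a specialization at every $q\in\Omega$. The pair $(Q^-,q)$ determines $Q$.*

**Proof.** Consider a member of a pencil with $f(u_1)=q$. The images of the marked points other than $u_2$ form an independent set, which does not contain $f(u_2)$. So every piece passes through $f(u_2)$. This point has multiplicity one in the divisor cut on $E$. Hence there is only one piece, and it maps birationally. If $q\notin\operatorname{supp}A$, varying the pencil gives a specialization.

Now let $q\in\operatorname{supp}A$, and let $o$ be the corresponding section. The curve $F^{-1}(E)$ is connected, being the preimage of an ample divisor. It consists of the disjoint marked sections and the clusters of the fibres. So some cluster contains $o$ and another marked point, which can only be $u_1$ or $u_2$. By the previous paragraph, this fibre has the required form. Varying the pencil gives a family of dimension $k-2$, hence a specialization.

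For $q\notin\operatorname{supp}A$, the last assertion is (D2). Otherwise consider maps from $\mathbb P^1$ of the type of $Q$, but allow $u_1$ to coincide with $o$. Counting equations as in Proposition 2.1, this space has dimension at least $k-1$ everywhere. Its hypersurface $\{u_1=o\}$ is smooth of dimension $k-2$ at a generic member of $Q^-$, by (D2). So the space itself is smooth there. ∎

### 3.3. Splittings

Let $V$ be a system with $k_V\ge3$, and let $P,Q$ be systems whose types add up to that of $V$. We say that $V$ has the *splitting* $P*Q$ if $\overline V$ contains one of the following families, of dimension $k_V-2$.

- *Splitting off $E$.* The supports of $A_P$ and $A_Q$ are disjoint. Generic members of $P$ and $Q$ are glued at one of their intersection points.
- *Splitting at $q$.* The supports have exactly the point $q$ in common. Generic members of $P$ and $Q$ are attached by their points over $q$ to a contracted component, which carries the fixed point over $q$.

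The gluing node, respectively the contracted component, is the *junction*. Since $\overline V$ is complete, either factor of a splitting can be degenerated arbitrarily inside $\overline V$.

The second family is clearly irreducible. The next lemma shows that the first one is too.

**Lemma 3.4.** *Let $A_P$ and $A_Q$ have disjoint supports, and let $k_Q\ge2$. Let $F:Y\to\mathbb P^2$ come from a pencil in $Q$, and let $\varphi:\mathbb P^1\to\mathbb P^2$ be a generic member of $P$. Then $\mathbb P^1\times_{\mathbb P^2}Y$ is irreducible.*

**Proof.** The only components of $F^*E$ that are not contracted are the sections $u_1,u_2$, and they have multiplicity one. So $F$ is étale over all but finitely many points of $E$.

The points of $\operatorname{supp}A_P$ are generic over the field of definition of the pencil. By Proposition 2.1(2, 4), $\varphi$ therefore meets the branch curve of $F$ transversally at generic points, and avoids the images of the contracted curves. Thus the fibre product is smooth.

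By the Fulton–Hansen theorem [FH], if an irreducible projective variety maps to $\mathbb P^n\times\mathbb P^n$ with image of dimension greater than $n$, then the preimage of the diagonal is connected. Apply this to $\mathbb P^1\times Y$. ∎

In particular, by (D2), for every system $Q$ there is a unique system with the splitting $L*Q$. We denote it by $Q+L$.

**Proposition 3.5.** *A system with $k=3$ and $d\ge2$ has a splitting $X_1*X_2$ with $k_{X_1}=1$ and $k_{X_2}=2$.*

**Proof.** Here $A\neq0$. The members through a generic point $x\in\mathbb P^2$ form a one-parameter family with two sections contracted to distinct points, $x$ and $q_1$. By bend-and-break, some limit has at least two pieces. Letting $x$ vary, we obtain an irreducible family of such limits that sweeps out the plane.

The clusters without fixed points have total order at most three. Every piece meets one of them, since $\Omega$ is independent. A piece whose image moves must meet at least two such clusters with moving images, by Proposition 2.1(1) and the group law.

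So there are exactly two pieces. One has two moving points of order one and the other has one, and these three points have distinct images. Both pieces are therefore birational. Stability leaves only the two kinds of junction described above. ∎

## 4. Deformation

### 4.1. Regrouping at a tangency point

Fix $q\in\Omega$. Consider three *terms* $X_1,X_2,X_3$. Each is a system whose divisor contains $q$, except that one of them may be a single moving point. The supports of the divisors are disjoint apart from $q$, and the generic members have distinct images. We give a moving point the type $(0,-q,1)$.

Let $\Gamma\in\overline M_{0,4}$. Contract $\Gamma$ to $q$ and take its fourth marked point as the fixed point $o$. At the other three points attach generic members of the terms, or place the moving point. Call the resulting stable map $f_\Gamma$.

**Proposition 4.1.** *Suppose $f_\Gamma\in\overline V$ for one of the three reducible curves $\Gamma$. Then $f_\Gamma\in\overline V$ for all $\Gamma$. Moreover, for any numbering of the terms in which $X_3$ is a system, $V$ has a splitting $X_{12}*X_3$, where the type of $X_{12}$ is the sum of the types of $X_1$ and $X_2$.*

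**Proof.** All $f_\Gamma$ lying in $\overline V$ are good. Write a reducible $\Gamma$ as $\Gamma'\cup\Gamma''$, with $o\in\Gamma''$.

No deformation of $f_\Gamma$ in $\overline V$ has a deformation of $\Gamma'$ as its only contracted component. Indeed, that component would be a cluster adjacent to at least two pieces, with marked points of total order at most one. This contradicts (B).

Keep a node joining $\Gamma'$ to a piece. It has positive weight, so the divisor given by Corollary 3.2 has one contracted component, adjacent to this node. By the previous paragraph, this component is a smoothing of $\Gamma'\cup\Gamma''$.

The divisor therefore lies in the family of all $f_\Gamma$, with $\Gamma$ and the members of the terms varying. That family is irreducible of dimension $k_V-2$, so the two coincide.

Now take $\Gamma$ with $X_1,X_2$ on $\Gamma'$, and keep the node $\Gamma'\cap\Gamma''$. On the resulting divisor, either $\Gamma''$ is the only contracted component, or there is none and the kept node lies off $E$. In both cases $X_1\cup\Gamma'\cup X_2$ is smoothed, and we obtain the required splitting. ∎

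### 4.2. Transfer of a moving point

**Proposition 4.2.** *Let $V$ have a splitting $P*Q$, with $k_V\ge4$ and $k_Q\ge2$. Let $q\in\operatorname{supp}A_P$, and suppose that the splitting is at $q$ or off $E$. Then for every specialization $Q^-$ of $Q$ at $q$, the system $V$ has a splitting $P^+*Q^-$, where $P^+$ has type $(d_P,A_P-q,k_P+1)$.*

**Proof.** By Proposition 4.1, it suffices to find in $\overline V$ a map $f_\Gamma$ with $\Gamma$ reducible, whose terms are $P$, $Q^-$ and a moving point.

If the splitting is at $q$, degenerate $Q$ to $Q^-$.

If it is off $E$, choose a pencil in $Q$ through a generic member $\psi$ of $Q^-$, where $\psi(u_1)=q$. Fix a generic member of $P$, and let $o$ be its point over $q$. The pair formed by $o$ and the point $u_1$ of $\psi$ belongs to the irreducible curve of Lemma 3.4. So the gluing points can be moved to this pair.

In the stable limit, $o$ and $u_1$ lie on two adjacent contracted components, attached to the member of $P$ and to $\psi$ respectively. This is the required map. ∎

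### 4.3. Splitting off a line

**Proposition 4.3.** *A system $V$ with $k\in\{5,6\}$ and $A\neq0$ has a splitting $L*W$.*

**Proof.** Let $k=5$ in Steps 1–3.

*Step 1: A first splitting.* Specialize $V$ twice at some $q\in\operatorname{supp}A$. By Proposition 3.5, the resulting system has a splitting $X*D$ with $k_X=1$ and $k_D=2$.

Now undo the specializations one at a time. If the current splitting is at $q$, apply Proposition 4.1 to its two factors and the moving point. Otherwise keep a node of the junction; by Corollary 3.2, the contracted component over $q$ is then smoothed. Each time, one factor gains a moving point. So $V$ has a splitting $X*D$ with $k_X\le3$.

*Step 2: A minimal splitting.* Among such splittings, choose one with $d_X$ minimal. If $k_X<3$, then $A_X\ne0$ and $k_D\ge3$, so Proposition 4.2 raises $k_X$ without changing $d_X$. We may therefore assume that $k_X=3$ and $k_D=2$.

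*Step 3: The minimal degree is one.* Suppose $d_X\ge2$. By Proposition 3.5, $X$ has a splitting $X_1*X_2$. Degenerate $X$ accordingly, keeping the member of $D$ generic.

If both splittings are at the same point of $E$, apply Proposition 4.1 to $X_1,X_2,D$. Otherwise, by Proposition 2.1(2), we have a good map with two distinct junctions, and we keep a node of the junction between $X_1$ and $X_2$.

In either case $V$ has a splitting $X_i*D'$ with $k_{X_i}\le2$ and $d_{X_i}<d_X$. This contradicts minimality, so $X=L$.

*Step 4: The case $k=6$.* A specialization of $V$ at a point of $\operatorname{supp}A$ splits off a line. Keep the node on this line. ∎

**Lemma 4.4.** *If $V$ has a splitting $P*Q$ with $k_P=5$, then it has a splitting $P'*(Q+L)$, where $P'$ has type $(d_P-1,A_P,2)$.*

**Proof.** We have $A_P\neq0$, since $\deg A_P=3d_P-5$. So $P$ has a splitting $L*P'$. Degenerate $P$ accordingly, with $Q$ attached to $P'$. This is automatic for a splitting at a point of $E$, and possible by Lemma 3.4 otherwise.

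Keep the node on the line. We get a splitting $L*W$ of $V$, where $W$ has the splitting $P'*Q$.

The family $L*W$ is irreducible, so its closure contains a generic member of $P'*Q$ with a generic line attached to $Q$. At this good map, keep a node of the junction between $P'$ and $Q$. The union of the member of $Q$ and the line is then smoothed, necessarily into $Q+L$. ∎

## 5. Irreducibility and monodromy

**Theorem 5.1.** *Let $E$ be a smooth plane cubic, and let the points $q_j$ be generic. If at least six of the $b_i$ equal $1$, then $V_0(d,A,b)$ is nonempty and irreducible of dimension $s-1$. Its generic member is nodal and nonsingular along $E$.*

**Proof.** *Step 1: Reductions.* By Proposition 2.1(1), on every component the images of the moving points of order greater than one vary independently in $E$. Fixing them generically, we reduce to the case $b=(1^k)$ with $k\ge6$.

A system of type $(d,A,k)$ exists: start with generic rational curves, of type $(d,0,3d)$, and specialize repeatedly by Proposition 3.3. Its generic member is described by Proposition 2.1.

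It remains to prove that the system is unique. By Proposition 3.3, uniqueness for $k-1$ implies uniqueness for $k$, so we may take $k=6$. The case $d=2$ is that of all conics, so let $d\ge3$.

*Step 2: The standard systems.* Write $A=p_1+\dots+p_n$, where $n=3d-6$ and equal points are listed consecutively. Put $Q_0=L$. Given $Q_{t-1}$, put
$$Q'_{t-1}=\begin{cases}Q_{t-1},&k_{Q_{t-1}}\ge2,\\ Q_{t-1}+L,&k_{Q_{t-1}}=1,\end{cases}$$
and choose, once and for all, a specialization $Q_t$ of $Q'_{t-1}$ at $p_t$. Then $A_{Q_t}=p_1+\dots+p_t$.

*Step 3: Induction.* Let $V$ be any system of type $(d,A,6)$. We claim that $V$ has a splitting $P_t*Q_t$ for each $t=0,\dots,n$. For $t=0$ this is Proposition 4.3.

Suppose the claim holds for $t-1$. If $k_{Q_{t-1}}=1$, then $k_{P_{t-1}}=5$ and we apply Lemma 4.4. So in every case $V$ has a splitting $P*Q'_{t-1}$ with $A_P=p_t+\dots+p_n$.

By our ordering, the supports of the two factors can share only $p_t$. Hence Proposition 4.2 applies with $q=p_t$ and $Q^-=Q_t$, and gives the claim for $t$.

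For $t=n$ we have $A_{P_n}=0$, so $3d_{P_n}=k_{P_n}\le5$ and $P_n=L$. Therefore $V=Q_n+L$, which does not depend on $V$. ∎

We turn to the nodes. For a system $V$ with $k\ge2$, consider its generic members $f$ together with a pair $\{x,x'\}$ of distinct points such that $f(x)=f(x')$. Let $N(V)$ be the closure of this set in the relative symmetric square of the universal curve over $\overline V$.

**Lemma 5.2.** *Let $k_V=6$ and $d_V\ge3$. Every component $N$ of $N(V)$ contains a point $(f,\{x,x'\})$ such that $f$ is a generic member of a splitting $L*W$ and $x$ lies on the line.*

**Proof.** Suppose $f$ is good and $x,x'$ are distinct smooth points off $E$. Since $f_*C$ is reduced, the projection $N\to\overline V$ is finite near $(f,\{x,x'\})$. So Corollary 3.2 holds on $N$ at such points. Lemma 3.4 also holds, with the same proof, when a pair is marked on one of the factors.

We can therefore carry out Step 3 of the preceding proof on $N$ and follow the marked pair. Over a generic member of $P_0*L$, either one point of the pair lies on the line and we are done, or both lie on $P_0$. Suppose that at some stage both lie on the factor $P$.

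In Proposition 4.2, the member of $P$ stays generic until it is deformed into $P^+$. So the pair passes to $P^+$.

In Lemma 4.4, the member of $P$ degenerates to a generic member of $L*P'$, where $k_{P'}=2$. This map is unramified and has no multiple points on $E$, so the pair tends to two distinct smooth points off $E$. If one of them lies on the line, keeping the node on the line proves the lemma. Otherwise the pair lies on $W$ in the splitting $L*W$. It is then unaffected by moving the line, and it ends up on $P'$.

The pair cannot stay on $P$ until the end, because $P_n=L$. ∎

**Theorem 5.3.** *In the setting of Theorem 5.1, suppose that at least nine of the $b_i$ equal $1$. Then the monodromy group of the $\delta=\binom{d-1}{2}$ nodes of a generic member of $V_0(d,A,b)$ is the symmetric group $S_\delta$.*

**Proof.** Fixing moving points replaces the group by a subgroup. So does passing to a specialization, by the smoothness shown in the proof of Proposition 3.3. We may therefore consider the system $V$ of type $(d,A,9)$, with $d\ge4$. By Theorem 5.1, $V=V'+L$, where $V'$ is the system of type $(d-1,A,6)$.

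Let $U(V)\subset\overline V$ be the open set of unramified maps with no multiple points on $E$, with pairwise transversal branches, and with no third branch through the image of a node of the source. It is smooth by (D2). The pairs $\{x,x'\}$ form an étale cover of $U(V)$ of degree $\delta$, and its monodromy is the group $G$ in question.

Let $\ell\cup C$ be a generic member of $L*V'$, and rotate $\ell$ about the gluing point. The projection of $C$ from a generic point of $C$ is a connected, simply branched cover of degree $d-2$. Its monodromy is transitive and generated by transpositions. So $G$ contains every permutation of the $d-2$ pairs on $\ell$, extended by the identity on the other pairs.

Let $\nu$ be a node of $C$. By Lemma 5.2, there is a path in $U(V')$ from $C$ to a map $\ell'\cup C'$ that brings $\nu$ onto the line $\ell'$. Carry $\ell$ along this path, so that it ends up attached to a generic point of $C'$.

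The map $\ell\cup\ell'\cup C'$ is also a limit of members of $L*V'$ with $\ell'$ as the line: smooth the node on $\ell$, using (D2). Hence $G$ contains the symmetric group of the pairs on $\ell'$. These include both $\nu$ and $\ell\cap\ell'$.

Thus every node of $C$ is exchanged with a pair on $\ell$ by a transposition in $G$. Together with the permutations of the pairs on $\ell$, these transpositions generate $S_\delta$. ∎

The following deduction is Severi's classical argument (see [H]).

**Corollary 5.4.** *Under the hypotheses of Theorem 5.3, for every $0\le g\le\delta$ the variety $V_g(d,A,b)$ has exactly one component whose closure contains $V_0(d,A,b)$. This component has dimension $g+s-1$.*

**Proof.** A generic $C\in V_0(d,A,b)$ is nodal and nonsingular along $E$. So the members of $V_g(d,A,b)$ near $C$ are the images of smoothings of its partial normalizations at $\delta-g$ nodes. By (D2), each choice of these nodes gives one smooth branch of dimension $g+s-1$. By Theorem 5.3, the monodromy permutes these branches transitively. ∎

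**Example 5.5.** Let $q\in E$ be generic and $d\ge3$. The rational curves of degree $d$ with a branch of contact order $3d-6$ at $q$, and transversal to $E$ elsewhere, form an irreducible family of dimension $5$. For comparison, the family of Example 2.2 has dimension $d-1$ and at least $cd^6$ components.
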